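\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Guess}{\textsc{Guess}}
\newcommand{\Vote}{\textsc{Vote}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NC}{\mathsf{NC}}

\title{A Deterministic Logarithmic Space Algorithm for the\\ Hypergraph $k$-Cut Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypergraph $k$-cut problem asks for a lightest set of hyperedges whose
removal leaves at least $k$ components. For fixed $k$ it is solvable in
polynomial time, but the known deterministic algorithms for general $k$ rest on
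minimum $s$-$t$ cuts, which are $\mathsf{NL}$-hard for unit weights and
$\mathsf{P}$-complete for binary weights. We show that the problem itself faces
neither obstacle. For every fixed $k$, and for hyperedges of any size, we list
all minimum $k$-cuts in deterministic {\em logarithmic space} when the weights
are polynomially bounded. The problem is therefore $\LL$-complete. For arbitrary
binary weights we give a deterministic $\NC$ algorithm that can also be run in
space $O(\log N\log\log N)$ on inputs of length $N$.
\end{abstract}

\section{Introduction}

\subsection{The Problem}

A hypergraph $H=(V,E)$ has $n$ vertices and $m$ edges. Each edge $e$ is a subset
of $V$, of any size, and has a positive integer weight $w(e)$. A {\em
$k$-cut-set} is a set of edges whose removal leaves at least $k$ connected
components. The {\em hypergraph $k$-cut} problem is to find one of minimum
weight. For $k=2$ this is the minimum cut, or edge connectivity, problem. We
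treat $k\ge2$ as a constant, assume $n\ge k$, and write $N\ge\max(n,m)$ for the
length of the input.

Large edges make this problem much harder than its graph version. A hypergraph
can have exponentially many nearly minimum cuts, and even a minimum cut can
contain almost all of the edge weight. Polynomial time algorithms for every fixed
$k$ were found only recently, first with randomization~\cite{CXY} and then
without~\cite{CC}.

We ask how much memory, and how much sequential computation, the problem really
needs. Testing whether the optimum is zero is a connectivity problem, which lies
in deterministic logarithmic space ($\LL$) by Reingold's theorem~\cite{Reingold}.
The deterministic optimization algorithms~\cite{CC,BCW} need a good deal more,
since they call a minimum $s$-$t$ cut routine. With unit weights, that routine
solves bipartite matching, which is $\mathsf{NL}$-hard~\cite{CSV}. With binary
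weights it solves a $\mathsf{P}$-complete problem~\cite{GSS}. To our knowledge,
no algorithm using $o(\log^2N)$ space was known even for unweighted hypergraph
minimum cut, and no deterministic $\NC$ algorithm was known for weighted
hypergraph $k$-cut.

\subsection{Our Results}

We determine the space complexity of the problem for small weights.

\begin{theorem}\label{thm:L}
For every fixed $k$, all minimum $k$-cut-sets of a hypergraph with polynomially
bounded weights can be listed deterministically in space $O(\log N)$. Deciding
whether there is a $k$-cut-set of at most a given weight is $\LL$-complete.
\end{theorem}

For large weights we lose a doubly logarithmic factor.

\begin{theorem}\label{thm:NC}
For every fixed $k$, all minimum $k$-cut-sets of a hypergraph with binary weights
can be listed deterministically in space $O(\log N\log\log N)$. They can also be
listed by a deterministic PRAM in time $O(\log N\log\log N)$ with polynomially
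many processors. In particular, the problem is in $\NC$.
\end{theorem}

The starting point is a familiar property of graphs. If edges are sampled at rate
$\Theta((\log n)/\omega)$, then a fixed cut of weight $O(\omega)$ is missed with
inverse polynomial probability, while an $\omega$-connected set is very likely to
be connected by the sample. In a hypergraph the minimum cut may be enormously
heavier than the connectivity of its sides, so that every useful sample hits it.
However, we show that most of the cut must then meet every weakly attached set of
vertices. Once we know one such set on each side, we can recognize most of the
cut and delete it. We find these sets by sampling only small edges. A constant
number of such steps shrinks the hypergraph from $\nu$ vertices to about
$\nu^{3/4}$, so $O(\log\log N)$ stages are enough.

Section~\ref{sec:structure} proves the structural facts we need.
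Section~\ref{sec:sampling} shows how to sample from a $\nu$-vertex hypergraph
with $O(\log\nu)$ random bits. Section~\ref{sec:algorithm} presents the algorithm
and its analysis. Section~\ref{sec:implementation} gives two implementations, one
for each theorem.

\subsection{Related Work}

For graphs, Goldschmidt and Hochbaum~\cite{GH} solved $k$-cut in polynomial time
for fixed $k$. Karger and Stein~\cite{KS} placed it in $\mathsf{RNC}$ using random
contraction. The closest predecessor of our work is the $\NC$ algorithm of Karger
and Motwani~\cite{KM} for minimum cuts and $k$-cuts in graphs. Like them, we
combine pairwise independence with walks on an expander. We also use the
comparison behind Karger's reliability algorithm~\cite{Karger}: the chance that
one light cut loses all its edges exceeds the chance that any much heavier cut
does. His proof counts near-minimum cuts. We cannot do that here, and we prove
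the version we need by linear algebra.

For hypergraphs, randomized contraction algorithms were given by Ghaffari, Karger,
and Panigrahi~\cite{GKP}, by Chandrasekaran, Xu, and Yu~\cite{CXY}, and by Fox,
Panigrahi, and Zhang~\cite{FPZ}. They too treat large edges separately, and our
Lemma~\ref{lem:cover} is a form of their comparison between the optimum and cuts
made of singletons. Chandrasekaran and Chekuri~\cite{CC} gave the first
deterministic algorithm, and Beideman, Chandrasekaran, and Wang~\cite{BCW} listed
all minimum $k$-cut-sets. The recent $\NC$ algorithm for bipartite
matching~\cite{CGGRT} offers a way to parallelize such flow-based methods for
small weights. It gives neither logarithmic space nor an algorithm for binary
weights.

Edge sampling with few random bits was studied by Doron, Murtagh, Vadhan, and
Zuckerman~\cite{DMVZ} and by Putterman, Vadhan, and Zaripov~\cite{PVZ}. The latter
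reweight a highly connected graph so that its leverage scores become small.
Lemma~\ref{lem:iso} is a hypergraph analogue of this idea. It is a Forster-type
scaling~\cite{Forster}, proved by the compactness argument of Bennett, Carbery,
Christ, and Tao~\cite{BCCT}. Lemma~\ref{lem:walk} is a simple relative of the
matrix expander Chernoff bound~\cite{GLSS}.

\section{The Structure of a Minimum $k$-Cut}\label{sec:structure}

An edge {\em crosses} a partition if it meets two of its classes, and the
crossing edges form the {\em cut-set} of the partition. An edge crosses a set $X$
if it meets both $X$ and its complement. The weight of the edges crossing $X$ is
the {\em degree} of $X$. A partition {\em keeps $X$ together} if $X$ lies in one
class. To {\em contract} a partition, we replace each class by a vertex and drop
the edges that do not cross the partition. Logarithms are to base $2$.

\subsection{Highly Connected Sets}

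\begin{definition}
A nonempty vertex set $X$ is {\em $\omega$-connected} in a hypergraph $J$ if, for
every split of $X$ into two nonempty sets, the edges of $J$ that meet both sets
have total weight at least $\omega$.
\end{definition}

These edges are allowed to have vertices outside $X$. A singleton is
$\omega$-connected for every $\omega$. The image of an $\omega$-connected set
under a contraction is again $\omega$-connected. The next lemma is a variant of
the strong component decomposition of Bencz\'ur and Karger~\cite{BK}.

\begin{lemma}\label{lem:classes}
For $\omega>0$, the maximal $\omega$-connected sets of $J$ partition its vertices.
If there are $q$ of them, then the cut-set of this partition has weight at most
$\omega q$, and the degrees of the classes sum to at most $2\omega q$.
\end{lemma}
\begin{proof}
Start with a single class. While some class is not $\omega$-connected, divide it
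along a split of weight less than $\omega$. This never divides an
$\omega$-connected set, so it ends with the maximal ones. Let $q_e$ be the number
of classes that $e$ meets. Each division increases $\sum_e w(e)(q_e-1)$ by less
than $\omega$, so the final sum is at most $\omega q$. Both bounds follow, since a
crossing edge has $1\le q_e-1$ and $q_e\le2(q_e-1)$.
\end{proof}

\subsection{Sets of Low Degree}

For the analysis, fix a minimum $k$-cut-set $F$ of $H$. Grouping the components of
$H-F$ gives a partition into $k$ nonempty {\em parts} $V_1,\dots,V_k$. By
minimality, its cut-set is exactly $F$. We use the following notation.
\begin{itemize}
\item $G=H-F$, and $G[X]$ is the set of edges of $G$ contained in $X$.
\item $d(X)$ is the degree of $X$ {\em in $G$}. Thus $d(V_i)=0$.
\item $\Pi_\omega$ is the partition into maximal $\omega$-connected sets of $G$.
\end{itemize}
The partitions $\Pi_\omega$ become coarser as $\omega$ decreases. The classes of
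$\Pi_1$ are the components of $G$, and every class of every $\Pi_\omega$ lies
within a part.

\begin{fact}\label{fact:core}
For every $\sigma>0$, every nonempty $X\subseteq V$ has a subset $Y$ that is
$\sigma$-connected in $G[X]$ and satisfies $d(Y)\le d(X)+2\sigma$.
\end{fact}
\begin{proof}
By Lemma~\ref{lem:classes}, some maximal $\sigma$-connected set of the hypergraph
$(X,G[X])$ has degree at most $2\sigma$ there. Any other edge of $G$ that crosses
this set also crosses $X$.
\end{proof}

The next lemma is the only place where we compare $F$ with other cuts.

\begin{lemma}\label{lem:cover}
Let $Y_1,\dots,Y_{k-1}$ be disjoint nonempty sets, each lying within a part. The
edges of $F$ that meet none of them have total weight at most $\sum_i d(Y_i)$.
\end{lemma}
\begin{proof}
Some part contains none of the $Y_i$, so the $Y_i$ and the complement of their
union form a partition into $k$ nonempty classes. Its cut-set has weight at least
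$w(F)$. That cut-set consists of edges of $G$ that cross some $Y_i$ and edges of
$F$ that meet some $Y_i$. Subtracting the weight of the latter gives the claim.
\end{proof}

\section{Sampling with Few Random Bits}\label{sec:sampling}

A union bound over cuts is too expensive for us, so we certify connectivity by a
single matrix identity. We use it twice: to round weights, and to analyze a sample
generated by an expander walk. We then package the results as two subroutines.

\subsection{A Matrix Certificate}

Given a vertex set $X$ with $|X|\ge2$, let $U$ be the space of real vectors on $X$
with sum zero. For an edge $e$, let $U_e$ be the subspace of vectors supported on
$e\cap X$. If $e$ does not meet both sides of a split $(X',X'')$ of $X$, then
$U_e$ lies in the hyperplane of $U$ consisting of the vectors that sum to zero on
$X'$. We call this the {\em hyperplane of the split}.

\begin{lemma}\label{lem:iso}
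Let $X$ be $\kappa$-connected under nonnegative real edge weights $x_e$, where
$\kappa>0$. There are an inner product on $U$ and self-adjoint operators $C_e$,
with the range of $C_e$ contained in $U_e$, such that
\[
\sum_e x_eC_e=I \qquad\text{and}\qquad 0\preceq C_e\preceq\frac2\kappa I .
\]
\end{lemma}
\begin{proof}
Put $a_e=2x_e/\kappa$. We first show that every subspace $W\subset U$ of
codimension $q\ge1$ satisfies
\begin{equation}\label{eq:dim}
\sum_e a_e\dim\bigl((U_e+W)/W\bigr)\ge q+1 .
\end{equation}
Fix $v_0\in X$, and let $\varphi(v)$ be the image of $1_v-1_{v_0}$ in $U/W$. These
vectors span $U/W$. Choose subspaces $0=W_0\subset\dots\subset W_q=U/W$, each
obtained from the previous one by adding some $\varphi(v)$. Place $v$ in layer $i$
if $i$ is the least index with $\varphi(v)\in W_i$. This divides $X$ into $q+1$
nonempty layers.

Suppose that $e$ meets $s\ge2$ layers, at vertices $u_1,\dots,u_s$ in increasing
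order of layer. The vectors $\varphi(u_i)-\varphi(u_1)$, $i\ge2$, are linearly
independent. So the dimension in~\eqref{eq:dim} is at least $s-1\ge s/2$. Applying
$\kappa$-connectivity to each layer shows that the sum of $x_es$ over these edges
is at least $(q+1)\kappa$. This proves~\eqref{eq:dim}.

Next, give $U$ its standard inner product and let $g=\dim U$. For a symmetric
operator $M\succeq I$, define
\[
\Phi(M)=\sum_e a_e\log\det(M|U_e)-\log\det M .
\]
Here $\det(M|U_e)$ is the Gram determinant of an orthonormal basis of $U_e$ under
the form $\langle u,Mv\rangle$, and is $1$ if $U_e=0$. We claim that $\Phi$ attains
a minimum.

Take any orthonormal basis $b_1,\dots,b_g$ of $U$. Write an orthonormal basis of
$U_e$ in these coordinates, as the columns of a matrix. Choose linearly
independent rows greedily, from the last row to the first. This gives an index set
$I_e$ with a nonzero minor. Moreover $|I_e\cap[i,g]|=\dim((U_e+W)/W)$ for
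$W=\operatorname{span}(b_1,\dots,b_{i-1})$. By~\eqref{eq:dim},
\begin{equation}\label{eq:index}
\sum_e a_e|I_e\cap[i,g]|\ge(g-i+1)+1\qquad(1\le i\le g).
\end{equation}
The chosen minors stay nonzero for all nearby bases, and the orthogonal group is
compact. So there is a $\delta>0$ such that every orthonormal basis has sets $I_e$
satisfying~\eqref{eq:index} whose minors have absolute value at least $\delta$.

Apply this to an eigenbasis of $M$ with eigenvalues $m_1\le\dots\le m_g$, and put
$m_0=1$. The Cauchy--Binet formula gives
$\det(M|U_e)\ge\delta^2\prod_{i\in I_e}m_i$. Summation by parts
and~\eqref{eq:index} now yield
\[
\Phi(M)\ge\sum_{i=1}^g\log\frac{m_i}{m_{i-1}}+2\log\delta\sum_ea_e
=\log m_g+2\log\delta\sum_ea_e .
\]
Thus $\Phi(M)\to\infty$ as $\|M\|\to\infty$, which proves the claim.

From now on use the inner product defined by a minimizer, and let $R_e$ be the
orthogonal projection onto $U_e$. For $z\in U$ and $\epsilon>0$, adding
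$\epsilon\langle\cdot,z\rangle\langle\cdot,z\rangle$ to the form preserves the
constraint $M\succeq I$. It multiplies the determinant on $U_e$ by
$1+\epsilon\|R_ez\|^2$, and the determinant on $U$ by $1+\epsilon\|z\|^2$. Letting
$\epsilon\to0$, minimality gives $\sum_ea_e\|R_ez\|^2\ge\|z\|^2$. That is,
$S=\sum_ex_eR_e\succeq(\kappa/2)I$.

Finally, take $C_e=R_eS^{-1}$ and the inner product $\langle u,S^{-1}v\rangle$.
The isometry $S^{-1/2}$ carries $C_e$ to $S^{-1/2}R_eS^{-1/2}$, which lies between
$0$ and $S^{-1}\preceq(2/\kappa)I$.
\end{proof}

\subsection{Rounding the Weights}

\begin{lemma}\label{lem:round}
Let $X$ be $\kappa$-connected under weights $x_e$. Let $\tilde x_e\ge0$ be pairwise
independent random variables with mean $x_e$ and variance at most $x_e$. Then $X$
is $(\kappa/4)$-connected under the weights $\tilde x_e$, except with probability
at most $8|X|/\kappa$.
\end{lemma}
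\begin{proof}
Assume $|X|\ge2$ and take the $C_e$ of Lemma~\ref{lem:iso}. In the Frobenius norm,
\[
\E\Bigl\|\sum_e\tilde x_eC_e-I\Bigr\|_F^2\le\sum_ex_e\tr C_e^2\le\frac{2|X|}\kappa .
\]
By Markov's inequality, $\sum_e\tilde x_eC_e\succeq I/2$ except with probability
$8|X|/\kappa$. Given a split, let $z$ be a unit vector orthogonal to its
hyperplane. Only the edges meeting both sides can have $C_ez\ne0$, and each has
$\langle z,C_ez\rangle\le2/\kappa$. Their total weight is therefore at least
$\kappa/4$.
\end{proof}

\subsection{Sampling Along an Expander Walk}

Let $J$ have integer weights, and view an edge of weight $x$ as $x$ unit edges.
Let $p$ be a power of $1/2$. Choose the least $b\ge1$ such that $2^b$ is at least
$1/p$ and at least the number of unit edges, and label the unit edges by distinct
elements of $\mathrm{GF}(2^b)$. A {\em seed} $s=(\alpha,\beta)\in\mathrm{GF}(2^b)^2$
{\em picks} the unit edge with label $u$ if the first $\log(1/p)$ bits of
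$\alpha u+\beta$ are zero. A uniform seed picks the unit edges pairwise
independently, each with probability $p$.

For any constant $\lambda>0$ there is a constant-degree regular graph on the
$2^{2b}$ seeds whose nontrivial normalized eigenvalues have absolute value at most
$\lambda$, and whose neighbors are computable in space $O(b)$. A power of the
Margulis--Gabber--Galil graph will do~\cite[Section~8]{HLW}. Take a random walk
$s_1,\dots,s_T$ on this graph from a uniform start. The {\em sample} is the set of
unit edges picked by at least one $s_i$. It is specified by $O(b+T)$ bits.

\begin{lemma}\label{lem:walk}
Let $B$ be a set of edges with $p\,w(B)\le1/2$, and let $\mu\ge1-p\,w(B)$ be the
fraction of seeds that pick nothing from $B$. Let $\lambda<1/2$, and let $T\ge3$
be odd.
\begin{enumerate}
\item The sample avoids $B$ with probability at least $\mu(\mu-\lambda)^{T-1}$.
\item Suppose $X$ is $\kappa$-connected in $J-B$, with $|X|\ge2$ and
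$p\le1/\kappa$. The probability that the sample avoids $B$ and does not have $X$
inside one of its components is at most $|X|(\mu-p\kappa/12+\lambda)^{T-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be the indicator of the seeds that avoid $B$. Let $A$ be the walk operator
and $A_0$ the averaging operator on functions of a uniform seed, so that
$\|A-A_0\|\le\lambda$.

For Part~1, let $\Gamma$ be multiplication by $f$. The probability in question is
$\langle f,(\Gamma A\Gamma)^{T-1}f\rangle$. We have $\|f\|^2=\mu$ and
$\langle f,Af\rangle\ge\mu(\mu-\lambda)$. Since $T-1$ is even, the bound follows
from Jensen's inequality applied to the spectrum of $\Gamma A\Gamma$.

For Part~2, apply Lemma~\ref{lem:iso} to the unit edges outside $B$. Let $Y_s$ be
the sum of the $C_e$ over those that $s$ picks, and let $R_s$ be the orthogonal
projection onto the sum of their spaces $U_e$. Each such edge is picked by a seed
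avoiding $B$ with probability at least $p-p^2w(B)\ge p/2$. Together with pairwise
independence this gives
\[
\E[f(s)Y_s]\succeq\frac p2I,\qquad
\E[Y_s^2]\preceq p^2I+p\sum_eC_e^2\preceq\frac{3p}\kappa I .
\]
Since $R_sY_s=Y_sR_s=Y_s$, expanding $(R_s-aY_s)^2\succeq0$ gives
$R_s\succeq2aY_s-a^2Y_s^2$. Taking $a=\kappa/6$, we find
$\E[f(s)R_s]\succeq(p\kappa/12)I$. So the projections $Q_s=I-R_s$ satisfy
\[
\E[f(s)\,Q_s\otimes Q_s]\preceq\E[f(s)Q_s]\otimes I\preceq(\mu-p\kappa/12)I .
\]
Now consider functions from seeds to $U\otimes U$, and let $\Gamma$ be the
projection that acts as $f(s)\,Q_s\otimes Q_s$ at seed $s$. Then
$\|\Gamma A_0\Gamma\|=\|A_0\Gamma A_0\|\le\mu-p\kappa/12$, and hence
$\|\Gamma A\Gamma\|\le\mu-p\kappa/12+\lambda$. Let $\iota$ be the constant function
$\sum_ib_i\otimes b_i$, where the $b_i$ are an orthonormal basis of $U$. We get
\[
\E\bigl[f(s_1)\cdots f(s_T)\,\|Q_{s_T}\cdots Q_{s_1}\|_F^2\bigr]
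=\langle\iota,(\Gamma A\Gamma)^{T-1}\iota\rangle
\le|X|(\mu-p\kappa/12+\lambda)^{T-1}.
\]
If $X$ is not inside one component of the sample, then some split of $X$ has no
sampled edge meeting both sides. A unit vector orthogonal to its hyperplane is
fixed by every $Q_{s_i}$, so the Frobenius norm above is at least $1$. Part~2
follows.
\end{proof}

\subsection{Two Subroutines}

Fix a constant $r\ge1$, and take $\lambda=1/(200r)$. Both subroutines receive a
hypergraph $J$ with at most $\nu$ vertices and nonnegative integer weights,
together with a positive integer $\kappa\le\nu^{O(1)}$. Both return a partition of
the vertices.

They begin in the same way. Call a pair of vertices {\em heavy} if the edges
containing both have total weight more than $r\kappa$, and contract all heavy
pairs. A partition whose cut-set has weight at most $r\kappa$ separates no heavy
pair, so it is unaffected. Each remaining edge contains a pair that is not heavy,
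so the remaining weight is at most $\nu^2r\kappa$. Walks of length $O(\log\nu)$
are therefore specified by $O(\log\nu)$ bits. The components of a sample are found
by Reingold's logspace connectivity algorithm~\cite{Reingold}.

\begin{lemma}\label{lem:guess}
There is a routine \Guess\ that takes $O(\log\nu)$ bits of advice, runs in space
$O(\log(\nu+|J|))$, and has the following property. Let $\mathcal V$ be any
partition whose cut-set $B$ has weight at most $r\kappa$. For some advice, the
output refines $\mathcal V$ and keeps together every set that is
$\kappa$-connected in $J-B$.
\end{lemma}
\begin{proof}
The advice is a walk, and the output is the set of components of its sample. Let
$p$ be the largest power of $1/2$ that is at most $1/(2r\kappa)$. Then
$\gamma=p\kappa/12\ge1/(48r)\ge4\lambda$, so
$\mu-\gamma+\lambda\le(\mu-\lambda)(1-\gamma/2)$. Sum Part~2 of
Lemma~\ref{lem:walk} over the maximal $\kappa$-connected sets of $J-B$, which are
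disjoint. The total is at most $\nu(1-\gamma/2)^{T-1}(\mu-\lambda)^{T-1}$. For a
suitable $T=O(\log\nu)$, this is less than the bound in Part~1. So some sample
avoids $B$ and connects all of these sets.
\end{proof}

\Guess\ may merge far more than we asked it to. The second routine needs a wider
gap between its two scales, but it respects all light cuts at once.

\begin{lemma}\label{lem:vote}
There is a routine \Vote\ that takes no advice and runs in space
$O(\log(\nu+|J|))$. Its output keeps together every $\kappa$-connected set, and
refines every partition whose cut-set has weight at most $\kappa/200$.
\end{lemma}
\begin{proof}
Let $p$ be the largest power of $1/2$ that is at most $1/\kappa$. Choose an odd
$T=O(\log\nu)$ with $\nu(0.97)^{T-1}<(0.99)^T$. Run through all $\nu^{O(1)}$ walks.
Link two vertices if the fraction of samples that leave them disconnected is less
than $(0.99)^T$, and output the components of the resulting graph.

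Two vertices in a $\kappa$-connected set are linked, by Part~2 of
Lemma~\ref{lem:walk} with $B=\emptyset$, since $1-1/24+1/200<0.97$. Two vertices
separated by a cut-set $B$ of weight at most $\kappa/200$ are not linked, by
Part~1, since then $\mu-\lambda\ge0.99$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

We describe a procedure that makes guesses and reports candidate edge sets. We
then show that every minimum $k$-cut-set is reported under some choice of guesses.
The cost of trying all choices is left to Section~\ref{sec:implementation}.

\subsection{The Stages}

Let $c\ge1600(2k^2+5)$ be a constant power of two, and let $r=16c^2$. Put
\[
\ell_0=\lceil\log N\rceil,\qquad\ell_j=\lceil3\ell_{j-1}/4\rceil,\qquad
\nu_j=2^{\ell_j}.
\]
Let $D$ be the first index with $\ell_D\le\ell_*$, where $\ell_*\ge20$ is a
sufficiently large constant depending on $k$. For $j\le D$ we have
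$\ell_j\le4\ell_{j-1}/5$. Hence $D=O(\log\log N)$, $\sum_j\ell_j=O(\log N)$, and
$\sum_{j<D}1/\nu_j\le2^{-\ell_*}$. Let $\omega_0$ be the least power of two greater
than $w(E)+1$.

The procedure first guesses a function
$h:E\to\{0,1/\nu_0,\dots,1-1/\nu_0\}$ from a pairwise independent family of size
$\nu_0^2$ with uniform marginals. The same $h$ is used throughout.

Set $H_0=H$. Stage $j$, for $1\le j\le D$, turns a hypergraph $H_{j-1}$ with at
most $\nu=\nu_{j-1}$ vertices into a hypergraph $H_j$ with at most $\nu_j$. It
guesses a {\em scale} $\omega_j$, a power of two between $1$ and $\omega_0$. It
sets $\sigma_j=\omega_j/c$ and $K=\nu^3$, and passes to its subroutines the {\em
rounded weights}
\[
\tilde w_j(e)=\lfloor Kw(e)/\sigma_j+h(e)\rfloor ,
\]
which are always computed from the original weights. The stage has four steps.
\begin{enumerate}
\item Run \Guess, with $\kappa=K/8$, on the edges of $H_{j-1}$ that have at most
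$\sqrt\nu$ vertices. Guess a set $Y$ that is a union of at most $k-1$ classes of
the output. It may be empty.
\item Run \Guess, with $\kappa=K/8$, on the edges disjoint from $Y$. Guess classes
$Z_1,\dots,Z_{k-1}$ of the output.
\item Run \Guess, with $\kappa=K/8$, on the edges disjoint from
$Z_1\cup\dots\cup Z_{k-1}$. Guess a class $Z_k$ of the output. Report the set of
edges of $H$ that meet at least two of $Z_1,\dots,Z_k$.
\item Delete the reported edges. Run \Vote, with $\kappa=cK/8$, on the remaining
edges of $H_{j-1}$. Contract its output to obtain $H_j$. If more than $\nu_j$
vertices would remain, contract everything to one vertex instead.
\end{enumerate}
Here we identify a vertex of $H_j$ with the subset of $V$ that it represents, and
we write $P_j$ for the resulting partition of $V$. After stage $D$ only a constant
number of vertices remain. For each partition of them into $k$ nonempty classes,
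we report its cut-set in $H$. Apart from its scale, stage $j$ guesses
$O(\ell_{j-1})$ bits.

\subsection{The Correct Scales}

Return to the minimum $k$-cut-set $F$ fixed in Section~\ref{sec:structure}.
Everything defined in this subsection depends only on $H$ and $F$. In particular,
it does not depend on $h$ or on the advice.

For $j\ge1$, let $\omega_j$ be the largest power of two $\omega$ such that
\[
1\le\omega\le\omega_{j-1}/c\qquad\text{and}\qquad|\Pi_\omega|\le\nu_j .
\]
If there is none, let $\omega_j=1$. We stop at the first index $t$ with
$\omega_t=1$ or $t=D$.

Fix $j$ with $1\le j\le t$, and write $\nu=\nu_{j-1}$, $\omega=\omega_j$, and
$\sigma=\sigma_j$. Call the classes of $\Pi_{\omega_{j-1}}$ {\em atoms}. There are
at most $\nu$ of them. Call a set $X$ {\em $j$-light} if it is a class of
$\Pi_{\omega'}$ for some $\omega'\le\omega_j$ and $d(X)\le4\sigma_j$. The $j$-light
sets form a laminar family of unions of atoms, so there are at most $2\nu$ of
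them. They are all $(j-1)$-light (with $\sigma_0=\omega_0/c$), and they include the
components of $G$.

By Fact~\ref{fact:core}, each part $V_i$ contains a set $X_i$ that is
$\sigma$-connected in $G[V_i]$ and has $d(X_i)\le2\sigma$. These are the sets that
the stage tries to find. Let $F_j$ be the set of edges of $F$ that meet at most
one of $X_1,\dots,X_k$. Applying Lemma~\ref{lem:cover} to each choice of $k-1$ of
the $X_i$ gives
\begin{equation}\label{eq:Fj}
w(F_j)\le2k^2\sigma_j<\omega_j .
\end{equation}
We put $F_0=F$, so that $w(F_0)<\omega_0$ as well.

We now define sets $B_1,B_2,B_3\subseteq F$, each of weight at most $c\omega$, that
will contain the edges of $F$ seen by Steps~1, 2, and~3. There are two cases.

\medskip\noindent{\em Shallow stage: $\omega\ge\omega_{j-1}/c$.}
Put $B_1=\emptyset$ and $B_2=F_{j-1}$. Then $w(B_2)\le\omega_{j-1}\le c\omega$.

\medskip\noindent{\em Deep stage: $\omega<\omega_{j-1}/c$.}
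Now $2\omega\le\omega_{j-1}/c$, so the choice of $\omega$ implies
$|\Pi_{2\omega}|>\nu_j\ge\nu^{3/4}$. Call a class of $\Pi_{2\omega}$ {\em low} if
its degree in $G$ is at most $8\omega$. By Lemma~\ref{lem:classes}, at least
$\nu^{3/4}/2$ classes are low. Since $8\omega\le4\sigma_{j-1}$, every low class is
$(j-1)$-light.

Let $B_1$ be the set of edges of $F$ that meet at most $\sqrt\nu$ low classes.
Since $\nu$ is large, we can form at least $2\sqrt\nu$ disjoint groups of $k-1$ low
classes. Each edge of $B_1$ entirely misses at least half of the groups. By
Lemma~\ref{lem:cover}, each group is missed by edges of $F$ of total weight at
most $8k\omega$. Averaging over the groups gives $w(B_1)\le16k\omega\le c\omega$.

Fewer than $\sqrt\nu$ classes contain more than $\sqrt\nu$ atoms. So at least $k^2$
low classes contain at most $\sqrt\nu$ atoms each, and some $k-1$ of these, say
$L_1,\dots,L_{k-1}$, lie in the same part. For this stage, renumber the parts so
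that this part is $V_k$. By Fact~\ref{fact:core}, $L_i$ contains a set $Y_i$ that
is $\sigma$-connected in $G[L_i]$ and has $d(Y_i)\le10\omega$. Let $B_2$ be the set
of edges of $F$ that miss all the $Y_i$. By Lemma~\ref{lem:cover},
$w(B_2)\le10k\omega\le c\omega$.

\medskip
In both cases, let $B_3$ be the set of edges of $F$ that miss all of
$X_1,\dots,X_{k-1}$. By Lemma~\ref{lem:cover}, $w(B_3)\le2k\sigma\le c\omega$.

\subsection{One Rounding Serves All Stages}

\begin{lemma}\label{lem:hash}
There is an $h$ for which the following hold at every stage $j\le t$, under the
weights $\tilde w_j$.
\begin{enumerate}
\item After the atoms are contracted, the image of each $X_i$ is
$(K/8)$-connected in $G[V_i]$, and the image of each class of $\Pi_{\omega_j}$ is
$(cK/8)$-connected in $G$. If the stage is deep, the image of each $Y_i$ is
$(K/8)$-connected in $G[L_i]$.
\item Each of $B_1,B_2,B_3$ has weight at most $rK/8$. For each $j$-light set $X$,
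the edges of $F_j$ and the edges of $G$ crossing $X$ together have weight at most
$cK/1600$.
\item For $1\le i<j$, the edges of $F_i$ and the edges of $G$ crossing
$\Pi_{\omega_i}$ together have weight at most $\nu_i^6\omega_i/\omega_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $h$ at random. The $\tilde w_j(e)$ are pairwise independent, and each has
variance at most its mean. That mean is $Kw(e)/\sigma_j$, rounded down to a
multiple of $1/\nu_0$. This truncation loses less than $1$ in total over all edges.

Part~1 concerns at most $\nu+2k$ sets, each with at most $\nu$ vertices. Under the
mean weights they are $(K-1)$-connected or $(cK-1)$-connected, as appropriate. By
Lemma~\ref{lem:round}, Part~1 fails with probability $O(\nu^2/K)=O(1/\nu)$.

In Part~2 the expected weights are at most $c^2K$ and, by~\eqref{eq:Fj}, at most
$(2k^2+4)K$. The stated bounds exceed these by at least $K$. By Chebyshev's
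inequality, each of the at most $2\nu+3$ bounds fails with probability $O(1/K)$.

In Part~3 the original weight is at most $2\nu_i\omega_i$, by
Lemma~\ref{lem:classes} and~\eqref{eq:Fj}. So the expected rounded weight is at
most $2c\nu_i^4\omega_i/\omega_j$. By Markov's inequality the bound fails with
probability at most $2c/\nu_i^2$. For each $i$ there are at most $D-i\le\nu_i$
values of $j$.

The total failure probability is $O(\sum_{i<D}1/\nu_i)=O(2^{-\ell_*})$, where the
hidden constant depends only on $k$. This is less than $1$ for large $\ell_*$.
\end{proof}

\subsection{Correctness}

\begin{theorem}\label{thm:correct}
With the scales $\omega_1,\dots,\omega_t$ and the function $h$ of
Lemma~\ref{lem:hash}, the remaining guesses can be made so that $F$ is reported.
\end{theorem}
\begin{proof}
We maintain the following invariants after each stage $j$ with $\omega_j>1$.
\begin{enumerate}
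\item[(a)] Only edges of $F$ have been deleted, and the undeleted edges of $F$ all
lie in $F_j$.
\item[(b)] $P_j$ keeps together each class of $\Pi_{\omega_j}$.
\item[(c)] Each $j$-light set is a union of classes of $P_j$.
\end{enumerate}
They hold for $j=0$, since $\Pi_{\omega_0}$ and $P_0$ both consist of singletons.
Assume that they hold for $j-1$. By~(c), $\mathcal V=(V_1,\dots,V_k)$ is a
partition of the vertices of $H_{j-1}$. By~(a) and~(b), the connectivity
statements of Lemma~\ref{lem:hash} remain true in $H_{j-1}$. We apply
Lemma~\ref{lem:guess} to $\mathcal V$ in each of the first three steps. Part~2 of
Lemma~\ref{lem:hash} supplies the required bound on the cut-set.

{\em Step 1.} In a shallow stage, take $Y=\emptyset$. In a deep stage, each low
class is a union of vertices of $H_{j-1}$, by~(c). So every edge of $F$ with at
most $\sqrt\nu$ vertices in $H_{j-1}$ lies in $B_1$. On the other hand, every edge
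of $G[L_i]$ has at most $\sqrt\nu$ vertices in $H_{j-1}$, by~(b). Hence some output
refines $\mathcal V$ and keeps each $Y_i$ together. Let $Y$ be the union of the
classes containing the $Y_i$. Then $Y\subseteq V_k$.

{\em Step 2.} Every undeleted edge of $F$ that is disjoint from $Y$ lies in $B_2$.
For $i<k$, all edges of $G[V_i]$ are disjoint from $Y$. So we can obtain classes
$Z_i$ with $X_i\subseteq Z_i\subseteq V_i$ for all $i<k$.

{\em Step 3.} Every edge of $F$ that is disjoint from $Z_1,\dots,Z_{k-1}$ lies in
$B_3$, and all edges of $G[V_k]$ are disjoint from these sets. So we can obtain
$Z_k$ with $X_k\subseteq Z_k\subseteq V_k$. The reported set is then contained in
$F$ and contains $F\setminus F_j$. This gives~(a). If $\omega_j=1$, then $F_j$ is
empty by~\eqref{eq:Fj}, so we have reported $F$ and are done.

{\em Step 4.} Suppose $\omega_j>1$. By Lemma~\ref{lem:vote} and Part~1 of
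Lemma~\ref{lem:hash}, \Vote\ keeps together each class of $\Pi_{\omega_j}$. So at
most $\nu_j$ vertices remain, and~(b) holds. A $j$-light set $X$ is $(j-1)$-light,
and so is a union of vertices of $H_{j-1}$. The undeleted edges crossing it have
rounded weight at most $cK/1600=\kappa/200$. Thus \Vote\ merges nothing across
$X$, and~(c) holds.

If no $\omega_j$ equals $1$, the invariants hold after stage $D$. By~(c),
$\mathcal V$ is one of the partitions tried at the end, and its cut-set is $F$.
\end{proof}

\begin{remark}
Invariant~(c) is the reason for contracting with \Vote\ and not with \Guess. A
single sample could merge the low classes of the next stage. The edges of $F$
would then look small, and the set to be avoided in Step~1 would depend on $h$.
\end{remark}

\section{Implementations}\label{sec:implementation}

It remains to generate the reported sets efficiently. Once we can do so, a
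constant number of further logspace computations finish the job. We keep the sets
whose removal leaves at least $k$ components, select the lightest of these, and
drop repetitions. By Theorem~\ref{thm:correct}, the result is exactly the list of
minimum $k$-cut-sets.

\subsection{Arbitrary Weights}

With binary weights there can be $\Theta(N)$ possible scales at each stage, and we
cannot afford all $N^{\Theta(D)}$ sequences of them. However, few scales lead to
different results.

\begin{proof}[Proof of Theorem~\ref{thm:NC}]
A {\em state} consists of $h$, the current partition of $V$, the set of deleted
edges, and the sets $Y$ and $Z_i$ chosen so far in the current stage. It does not
record scales or advice. We let each of the $4D$ steps choose its own scale, which
only adds possibilities. After each step we compute the list of all distinct
reachable states.

Fix a state, a step of stage $j$, and its advice, and write $\nu=\nu_{j-1}$. The
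set of edges given to the subroutine does not depend on the scale $\omega$. For
vertices $u\ne v$, let $\beta(u,v)$ be the largest original weight of one of these
edges containing both, or $0$ if there is none. Call $\omega$ {\em critical} if
\[
\frac{\omega}{cK\nu_0}\le\beta(u,v)<r\omega
\]
for some pair. Only $O(\nu^2\log N)$ powers of two are critical.

Suppose $\omega$ is not critical. An edge of weight at least $r\omega$ has rounded
weight more than $r\kappa$, and an edge of weight less than $\omega/(cK\nu_0)$ has
rounded weight $0$. So the heavy pairs are exactly those with
$\beta(u,v)\ge r\omega$, and every pair inside an edge of positive rounded weight
is heavy. The subroutine therefore has nothing to sample, and it returns the
components of the heavy pairs. As $\omega$ varies, these give at most $\nu$
different partitions.

It follows that a step of stage $j$ multiplies the number of states by at most
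$\nu_{j-1}^{O(1)}\log N$. The number of states is therefore always at most
\[
\nu_0^2\prod_j\nu_{j-1}^{O(1)}\cdot(\log N)^{4D}=N^{O(1)} .
\]
Each list is obtained from the previous one in space $O(\log N)$, by trying all
scales and other guesses and removing duplicates. The reported sets are carried
along. Thus the algorithm is a chain of $O(\log\log N)$ logspace computations,
with a fixed polynomial bound on all intermediate results. Composing them by
recomputation takes space $O(\log N\log\log N)$. Alternatively, each of them runs
in $O(\log N)$ time on a PRAM with polynomially many processors~\cite{KR}.
\end{proof}

\subsection{Small Weights}

The factor $\log\log N$ arises because every stage holds a pointer to an edge of
the input. When the weights are small, we avoid this by letting the stages work on
short lists of edges. We arrange the computation so that the lengths of the
pointers held at any one time form a telescoping sum.

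\begin{proof}[Proof of Theorem~\ref{thm:L}]
Now $\omega_0=N^{O(1)}$. A complete guess consists of $h$, the number $t$ of
stages, the exponents of scales $\omega_0\ge\omega_1\ge\dots\ge\omega_t$, and the
other guesses of each stage. Its length is $O(\log N)$, so we can store it and try
all possibilities in turn. Fix one, and put $y_i=\log(\nu_i\omega_i)$. Then
$y_0=O(\log N)$, $y_t\ge0$, and
\begin{equation}\label{eq:gap}
y_{j-1}-y_j\ge\ell_{j-1}/5\ge\ell_j/4 .
\end{equation}

{\em The objects.} Number the vertices of each $H_i$ consecutively. Let $S_j$ be
the output of stage $j$, namely the sets $Z_1,\dots,Z_k$ and the partition to be
contracted. It is written in terms of the vertices of $H_{j-1}$, and has size
$\nu_{j-1}^{O(1)}$. For $0\le i<j$, let $E(i,j)$ list the edges of $H_i$ that have
$\tilde w_j(e)>0$. Each is written as a set of vertices of $H_i$, together with its
weight $\tilde w_j(e)$.

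Under the guesses of Theorem~\ref{thm:correct}, invariants~(a) and~(b) and Part~3
of Lemma~\ref{lem:hash} bound the total weight of $E(i,j)$ by
$\nu_i^6\omega_i/\omega_j$ for $i\ge1$. We check this bound in a first pass, and
replace any list that violates it by the empty list. This does not affect the
correct guesses. By~\eqref{eq:gap},
$\log(\nu_i\omega_i/\omega_j)=y_i-y_j+\ell_j\le5(y_i-y_j)$. So $E(i,j)$ has size
$2^{O(y_i-y_j)}$. This also holds for $i=0$, since $y_0-y_j\ge\ell_0/5$.

The objects can be computed from one another as follows.
\begin{itemize}
\item $E(0,j)$ is computed from the input in space $O(\log N)=O(y_0-y_j)$.
\item $S_j$ is computed from $E(j-1,j)$ in space $O(y_{j-1}-y_j)$, by
Lemmas~\ref{lem:guess} and~\ref{lem:vote}.
\item For any $i'<i<j$, the list $E(i,j)$ is computed from $E(i',j)$ and
$S_{i'+1},\dots,S_i$ in space $O(y_{i'}-y_j)$. We follow the vertices of each edge
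through the successive contractions, and keep the edge unless one of these stages
deletes it or it shrinks to a single vertex.
\end{itemize}
No object is stored. When a bit of one is needed, we recompute it in a new frame on
a stack. The bounds above also cover the address of the requested bit.

We still have to choose $i'$. Let $i^*$ be the least index with
$y_{i^*}-y_j\le2(y_i-y_j)$. If $i^*<i$, take $i'=i^*$ and call this a {\em long}
step. Otherwise take $i'=i-1$ and call it a {\em short} step.

{\em The stack.} A frame for $S_j$ is followed by frames for
$E(i_0,j),E(i_1,j),\dots$, where $i_0=j-1$ and each $i_{s+1}$ is chosen from $i_s$
by our rule. Put $\Delta_s=y_{i_s}-y_j$, an increasing sequence. A short step gives
$\Delta_{s+1}>2\Delta_s$, and a long step gives $\Delta_{s+2}>2\Delta_s$ by the
minimality of $i^*$. So the frame sizes are bounded by a geometric series. The
frames from $S_j$ through $E(i_s,j)$ take space $O(\Delta_{s+1})$ in all, or
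$O(\Delta_s)$ if $i_s=0$.

Suppose that the frame for $E(i_s,j)$ calls $S_l$, so that $i_{s+1}<l\le i_s$. If
the step is long, then $\Delta_{s+1}\le2\Delta_s\le2(y_{l-1}-y_j)$. If it is short,
then $l=i_s$ and $\Delta_{s+1}=y_{l-1}-y_j$. In either case, the part of the stack
from $S_j$ up to the call of $S_l$ takes space $O(y_{l-1}-y_j)$.

Let $S_{j_1},\dots,S_{j_q}$ be the stage frames on the stack at some moment, so
that $j_1>\dots>j_q$. The whole stack takes space
\[
O\Bigl(\sum_{a=1}^{q-1}(y_{j_{a+1}-1}-y_{j_a})+(y_0-y_{j_q})\Bigr).
\]
Each difference $y_{l-1}-y_l$ is counted at most twice in this sum, so the total
is $O(y_0)=O(\log N)$. The first argument of $E$ strictly decreases along the
stack, so there are $O(D)$ frames. Their indices, and their pointers into the
stored guess, add only $O((\log\log N)^2)$ bits.

We can therefore read any bit of any $S_j$ in space $O(\log N)$. To decide whether
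an edge of $H$ is in a reported set, we follow each of its vertices through
$S_1,S_2,\dots$. This proves the upper bound.

For the lower bound, a graph is disconnected exactly when adding $k-2$ isolated
vertices gives it a $k$-cut-set of weight $0$. Undirected connectivity is hard for
$\LL$ under $\NC^1$ reductions~\cite{CM}, and $\LL$ is closed under complement.
\end{proof}

\section{Conclusion}

For fixed $k$ and small weights, finding all minimum $k$-cut-sets of a hypergraph
takes no more space, up to a constant factor, than testing whether a graph is
connected. With arbitrary weights the problem is in $\NC$, and its space complexity
is within a factor $O(\log\log N)$ of that bound.

We have not removed this last factor. The telescoping sum in
Section~\ref{sec:implementation} is governed by the logarithm of the total weight,
and we do not know whether the problem with binary weights is in $\LL$. Our
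polynomial bounds also have very large exponents. It remains open whether a
deterministic parallel algorithm can come close to the work of the sequential
randomized algorithms.

\end{document}
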